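\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\nilp}{nilp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{\bar\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}

\title[A Hodge index theorem and monodromies]{A Hodge index theorem on the holonomy bundle and monodromies of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
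We prove a mixed Hodge index theorem on the holonomy bundle of an irreducible symplectic manifold. We apply it to the Looijenga--Lunts--Verbitsky components which meet $H^{p,1}$, and obtain restrictions on their highest weights that do not follow from the Hodge types. One of these is an equality for the generalized Kummer fourfold and for O'Grady's sixfold. Another excludes, in dimension at least $20$, the weight that would violate Nagai's conjecture by the largest amount.
\end{abstract}

\maketitle

\section*{Introduction}

The monodromy of a degeneration is one of the few invariants of the singular fiber that can be read off from the smooth fibers. For an irreducible symplectic manifold $X$ of dimension $2n$, one expects it to be governed by the second cohomology. Nagai \cite{Na} conjectured that the logarithms $N_m$ of unipotent monodromy operators on $H^m$ satisfy
\[
\nilp(N_{2k})=k\cdot\nilp(N_2)\qquad(k\leqslant n).
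\]
Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} proved this when $\nilp(N_2)$ is $0$ or $2$. In the remaining case, called type II, Huybrechts and Mauri \cite{HM} showed that $\nilp(N_{2n})=n$ and $\nilp(N_m)\leqslant n-1$ for $m<2n$, extending work of Harder \cite{Ha}.

Green, Kim, Laza and Robles \cite{GKLR} restated the problem in terms of the highest weights $\mu=(\mu_0,\dots,\mu_r)$ of the Looijenga--Lunts--Verbitsky (LLV) algebra on $H^*(X)$. Nagai's conjecture follows from $\mu_0+\mu_1+|\mu_2|\leqslant n$. They conjectured that $\sum|\mu_i|\leqslant n$, and checked this for the known deformation types. The Hodge types alone give $\mu_0+\mu_1\leqslant n-1$ outside the subalgebra generated by $H^2$, and say nothing further about $\mu_2,\dots,\mu_r$.

This article settles neither conjecture. Our results are partial: they restrict $\mu_2,\dots,\mu_r$ in the first nontrivial case $\mu_0+\mu_1=n-1$. The tool is a mixed Hodge index theorem which treats the cohomology of all tensor bundles of $X$ at once (Theorem \ref{index}). It needs no Lagrangian fibration.

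\begin{theorem*}[Theorem \ref{bound}]
Suppose that $b_2(X)\geqslant5$ and that $\mu$ occurs in $H^*(X)$, with $\mu_0+\mu_1=n-1$ and $\mu_2\neq0$. Put $p=2\mu_1+1$, and let $s$ be the number of $i\geqslant2$ with $|\mu_i|=\mu_2$. Then
\[
\frac{np(2n+2-p)-n-2}{2(n+1)}\ \geqslant\
\begin{cases}(b_2-3)/2&(\mu_2=\tfrac12),\\ \mu_2+b_2-3-s&(\mu_2\geqslant1).\end{cases}
\]
\end{theorem*}

Equality holds for the generalized Kummer fourfold and for O'Grady's sixfold. The second application holds for every value of $b_2$.

\begin{theorem*}[Theorem \ref{cube}]
If $n\geqslant10$, no weight with $\mu_0=\mu_1=|\mu_2|=\frac{n-1}2$ occurs in $H^*(X)$.
\end{theorem*}

Among the weights allowed by the Hodge types, these have the largest value of $\mu_0+\mu_1+|\mu_2|$. Excluding them improves the bound of \cite{HM} in one degree.

\begin{corollary*}[Corollary \ref{mono}]
A projective type II degeneration of irreducible symplectic $2n$-folds with unipotent monodromy and $n\geqslant10$ satisfies $\nilp(N_{n+1})\leqslant n-2$.
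\end{corollary*}

The Dolbeault calculus for tensor bundles that we use is due to Verbitsky \cite{V2}. Positivity in this calculus appears in the work of Hitchin and Sawon \cite{HS}. Fu, Wang, Wang and Zheng \cite{FWWZ} combine LLV theory with the Hodge--Riemann relations on the projective cotangent bundle of a sixfold. The proof of Theorem \ref{index} follows the usual proof of the mixed Hodge index theorem for K\"ahler manifolds \cite{Gr}, with a hypoelliptic operator in place of an elliptic one. The idea of comparing two ways of pairing four classes is borrowed from the conformal bootstrap.

\paragraph{{\it Plan of the article}}
In \S1 we fix notation. In \S2 we prove the Hodge index theorem. The first theorem above is proved in \S3, and \S4 contains examples and consequences in degrees $3$ and $4$. The last section treats the second theorem and the monodromy.

\section{Definitions and notations}

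\subsection*{Irreducible symplectic manifold}

Let $X$ be an irreducible symplectic K\"ahler manifold of dimension $2n\geqslant4$. We fix a Ricci-flat K\"ahler metric of volume one. Its holonomy group is the compact group $G=\Sp(n)$ \cite{Be}.

Let $\mathcal F\to X$ be the holonomy bundle. Its points are the unitary frames $(e_a)$, $a=\pm1,\dots,\pm n$, of $\Omega_X^1$ in which the suitably normalized symplectic form is $\sigma=\sum_{a>0}e_a\wedge e_{-a}$. We write $\varepsilon_a$ for the sign of $a$, and $\iota_a$ for the adjoint of $e_a\wedge$.

Let $E$ be the standard representation of $G$, with basis $(e_a)$. Let $\Lambda^p_0\subset\Lambda^pE$ be the kernel of the adjoint $\Lambda_\sigma$ of $\sigma\wedge$. For $p\leqslant n$ it is irreducible of dimension
\[
d_p=\binom{2n+2}{p}\frac{n+1-p}{n+1}.
\]
For a unitary representation $F$ of $G$, we write $H^q(F)$ for the cohomology of the associated holomorphic bundle, with the $L^2$ inner product of harmonic forms. By the Bochner principle, $H^0(F)=F^G$.

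\subsection*{The LLV algebra}

We recall the following from \cite{LL,V1} and \cite[\S2]{GKLR}. The Lefschetz operators and their duals generate a Lie algebra $\mathfrak g\cong\mathfrak{so}(b_2+2,\C)$ acting on $H^*(X,\C)$. It is stable under $L^2$ adjoints. Indeed, it preserves the Poincar\'e pairing up to signs, and the Hodge star is, up to signs, the product of the Weil operator and the Weyl element of the K\"ahler class. The semisimple part of degree zero is $\bar{\mathfrak g}\cong\mathfrak{so}(H^2(X,\C))$, and it acts faithfully on $H^2$.

We write weights as $(x_0,\dots,x_r)$, where $r=\lfloor b_2/2\rfloor$. On $H^{p,q}$ we have
\[
x_0=\tfrac{p+q}2-n,\qquad x_1=\tfrac{p-q}2,
\]
and $(x_2,\dots,x_r)$ is the weight for $\mathfrak k=\mathfrak{so}(H^{1,1})$. Let $V_\mu$ be the irreducible module with highest weight $\mu_0\geqslant\dots\geqslant|\mu_r|$. The subalgebra generated by $H^2$ is $V_{(n,0,\dots,0)}$. Every other component has $\mu_0+\mu_1\leqslant n-1$ \cite[Proposition 2.34]{GKLR}.

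\begin{lemma}\label{edge}
Let $V_\mu\subset H^*(X)$ with $\mu_0+\mu_1=n-1$, and put $p=2\mu_1+1$. Then $H^1(\Lambda^p_0)$ contains a highest weight vector for $\mathfrak k$ which lies in $V_\mu$ and has weight $(-\mu_0,\mu_1,\mu_2,\dots,\pm\mu_r)$.
\end{lemma}

\begin{proof}
For a suitable sign, this weight is in the Weyl group orbit of $\mu$. The corresponding extremal vector has type $(p,1)$ and is a highest weight vector for $\mathfrak k$. It is killed by $\Lambda_\sigma\in\mathfrak g$ because it lies in the lowest degree of $V_\mu$.
\end{proof}

\subsection*{Degeneration and monodromy}

For a nilpotent operator $N$, put $\nilp(N)=\max\{k\mid N^k\neq0\}$. In a projective degeneration of $X$ with unipotent monodromy, $N_m$ is the action of $N_2\in\bar{\mathfrak g}$ on $H^m$ (\cite{So}, \cite[\S4]{GKLR}). In type II, the image of $N_2$ is an isotropic plane (see \cite[\S2]{HM}), so $N_2$ is conjugate to a root vector for $x_1\pm x_2$. Hence
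\begin{equation}\label{nilp}
\nilp(N_m)\leqslant\max\{|x_1|+|x_2|\ :\ x\text{ is a weight of }H^m\}.
\end{equation}

\section{A Hodge index theorem on the holonomy bundle}

Let $\A^q$ be the space of smooth sections over $\mathcal F$ of the pull-back of the bundle of $(0,q)$-forms. We omit the wedge sign in the algebra $\A=\bigoplus\A^q$. A $(0,q)$-form on $X$ with values in $F$ is an invariant element of $\A^q\otimes F$, so its \emph{components} with respect to a basis of $F$ belong to $\A^q$.

Horizontal differentiation defines an operator $\db$ on $\A$. It acts on components as the Dolbeault operator. Let $j$ be the antilinear automorphism of $\A$ which conjugates functions and satisfies $j\bar e_a=\varepsilon_a\bar e_{-a}$. Put $\db_j=j^{-1}\db j$.

All the bundles associated with $\mathcal F$ are hyperholomorphic. On forms with values in such a bundle, $\db$ and $\db_j$ have square zero, anticommute and have the same Laplacian, and this Laplacian commutes with $\bs\wedge$ and its adjoint $\Lambda_{\bs}$ \cite{V2}. Since $G$-finite elements are dense, the operators have square zero and anticommute on all of $\A$.

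\begin{definition}
An element $x\in\A$ is \emph{closed} if $\db x=\db_jx=0$. An element $\theta\in\A^2$ is \emph{real} if $j\theta=\theta$. It is \emph{semipositive} if at every point it is a sum of terms $\xi\,j\xi$ with $\xi$ of degree one. For $x\in\A^{2n}$, we let $\tau(x)$ be the mean value over $\mathcal F$ of the function $x/(\bs^n/n!)$.
\end{definition}

The closed elements form a $j$-stable subalgebra which contains the components of all harmonic forms. We have $\tau(jx)=\overline{\tau(x)}$. Averaging over $G$ and applying Stokes' theorem on $X$, we get $\tau\circ\db=0$, and therefore $\tau\circ\db_j=0$.

At a point, real $2$-forms correspond to quaternionic Hermitian matrices. Under this correspondence $\bs$ is the identity, semipositive forms are the semipositive matrices, and $\theta^n/\bs^n$ is the Moore determinant \cite{AV}. The quaternionic Aleksandrov inequality \cite[\S1.1]{Al} says that, for positive definite $\theta_1,\dots,\theta_{n-1}$ and real $x$,
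\begin{equation}\label{alek}
\theta_1\cdots\theta_{n-1}x=0\quad\Longrightarrow\quad\theta_1\cdots\theta_{n-2}\,x^2/\bs^n\leqslant0.
\end{equation}

\begin{theorem}\label{index}
Let $\theta_1,\dots,\theta_{n-2}\in\A^2$ be closed and semipositive, and put $\Omega=\theta_1\cdots\theta_{n-2}$. On the real closed elements of $\A^2$, the symmetric form
\[
\langle x,y\rangle=\tau(\Omega xy)
\]
has no positive definite subspace of dimension two.
\end{theorem}

\begin{proof}
The assertion is preserved under limits. Replacing $\theta_i$ by $\theta_i+\epsilon\bs$, we may assume that every $\theta_i$ is positive definite. It is enough to show that $\langle x,\bs\rangle=0$ implies $\langle x,x\rangle\leqslant0$.

For a real function $\phi$ on $\mathcal F$, the form $\db\db_j\phi$ is real and closed. Define a real operator by
\[
D\phi=\frac{\Omega\,\bs\,\db\db_j\phi}{\bs^n/n!}.
\]
Since $\db_j\phi=-j\db\phi$, integration by parts shows that the mean value of $\phi'D\phi$ is $\tau(\Omega\,\bs\,\db\phi'\,j\db\phi)$. The Hermitian form $(\xi,\eta)\mapsto\Omega\bs\,\xi\,j\eta/\bs^n$ is positive definite at every point. Taking real parts, we see that $D$ is the self-adjoint sub-Laplacian of a smooth metric on the horizontal distribution of $\mathcal F$.

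The Ricci-flat metric is real analytic. Hence its infinitesimal holonomy algebra at every point is the Lie algebra of $G$ \cite[Chapter II, \S10]{KN}. This means that the iterated brackets of horizontal vector fields span the tangent bundle of $\mathcal F$. By H\"ormander's theorem \cite{Ho}, $D$ is hypoelliptic with compact resolvent, and its kernel consists of the constants. So every smooth real function of mean zero is of the form $D\phi$ with $\phi$ smooth.

If $\langle x,\bs\rangle=0$, we can therefore choose $\phi$ such that $x'=x+\db\db_j\phi$ satisfies $\Omega\bs x'=0$ everywhere. Then $\langle x,x\rangle=\langle x',x'\rangle\leqslant0$ by \eqref{alek}.
\end{proof}

The unmixed case has a more precise form. For $(0,2)$-forms $x,y$ with values in $F$, and components $x_f,y_f$ in an orthonormal basis, put
\[
h(x,y)=-\sum_f\tau(\Omega_0\,x_f\,jy_f),\qquad\Omega_0=\bs^{n-2}/(n-2)!.
\]

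\begin{lemma}\label{unmixed}
If $F^G=0$ and $x,y$ are closed, then $h(x,y)$ is the inner product of their classes in $H^2(F)$.
\end{lemma}

\begin{proof}
The form $h$ is Hermitian, and on closed forms it depends only on the Dolbeault classes. A pointwise computation gives $h(x,x)=\|x\|^2-\|\Lambda_{\bs}x\|^2$. If $x$ is harmonic, then $\Lambda_{\bs}x\in H^0(F)=0$.
\end{proof}

\section{The components which meet $H^{p,1}$}

In this section $b_2\geqslant5$ and $2\leqslant p\leqslant n$. We put $b=b_2-2$ and
\[
B(n,p)=\frac{np(2n+2-p)-n-2}{2(n+1)}.
\]

\begin{theorem}\label{bound}
Let $V_\mu\subset H^*(X)$ with $\mu_0+\mu_1=n-1$ and $\mu_2\neq0$. Put $p=2\mu_1+1$ and $s=\#\{i\geqslant2:|\mu_i|=\mu_2\}$. Set $\kappa=(b_2-3)/2$ if $\mu_2=\frac12$, and $\kappa=\mu_2+b_2-3-s$ otherwise. Then $\kappa\leqslant B(n,p)$.
\end{theorem}

We shall compute the norm of a class in $H^2(E\otimes\Lambda_0^p)$ which is not a differential form. Two lemmas are needed.

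Write $v\in H^{1,1}=H^1(E)$ as a harmonic form $\sum v_a\wedge e_a$. The conditions $jv_a=\varepsilon_av_{-a}$ define a real form of $H^{1,1}$, on which the inner product is real. Choose an orthogonal basis $v^1,\dots,v^b$ of this real form with $\|v^i\|^2=n=\|\sigma\|^2$. The closed $(0,2)$-form $\sum_av^k_a\,jv^i_a$ has inner product $n\delta_{ik}$ with $\bs$. As $H^2(X,\mathcal O_X)=\C\bs$, we obtain
\begin{equation}\label{trace}
\Bigl[\sum_av^k_a\,jv^i_a\Bigr]=\delta_{ik}[\bs].
\end{equation}
Since forms of degree one anticommute, we also have
\begin{equation}\label{cross}
v^k_a\,jv^i_c=\varepsilon_a\varepsilon_c\,v^i_{-c}\,jv^k_{-a}.
\end{equation}

For $v\in H^{1,1}$ put $K_v=\sum_a\varepsilon_av_a\wedge\iota_{-a}$, and write $K_i=K_{v^i}$. Up to sign, $K_v$ is the commutator of $\Lambda_\sigma$ and $v\wedge$, so its action on cohomology belongs to $\bar{\mathfrak g}$. Let $J_{ik}\in\mathfrak k$ be defined by $J_{ik}v^l=\delta_{kl}v^i-\delta_{il}v^k$.

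\begin{lemma}\label{KK}
For $\alpha,\alpha'\in H^1(\Lambda^p_0)$,
\[
(K_k\alpha,K_i\alpha')=\tfrac{p-1}2\,\delta_{ik}(\alpha,\alpha')+(J_{ik}\alpha,\alpha').
\]
\end{lemma}

\begin{proof}
On $H^2$ we have $K_i\sigma=-v^i$, $K_iv^k=-\delta_{ik}\bs$ by \eqref{trace}, and $K_i\bs=0$. It follows that
\[
[K_i^*,K_k]=\delta_{ik}\,x_1+J_{ik}
\]
on $H^2$, where $x_1$ denotes the operator which multiplies a weight vector by its coordinate $x_1$. Both sides lie in $\bar{\mathfrak g}$, so the identity holds on $H^*(X)$.

It remains to see that $K_i^*\alpha\in H^{p+1,0}$ vanishes. This space is zero for even $p$. For $p=2l-1$ it is spanned by $\sigma^l$, where $l\geqslant2$. In that case $K_i\sigma^l$ is a multiple of $\sigma$, hence orthogonal to $\alpha$.
\end{proof}

The representation $E\otimes\Lambda^p_0$ is the sum of $\Lambda_0^{p+1}$ (zero if $p=n$), $\Lambda_0^{p-1}$, and the Cartan product. Let $\Pi$ be the orthogonal projection onto the Cartan product. Define Hermitian operators $W$ and $S$ on $E\otimes\Lambda_0^p$ by
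\[
\begin{aligned}
(W(e_a\otimes f),e_c\otimes f')&=(e_a\wedge f,\,e_c\wedge f'),\\
(S(e_a\otimes f),e_c\otimes f')&=\varepsilon_a\varepsilon_c(\iota_{-a}f,\,\iota_{-c}f').
\end{aligned}
\]

\begin{lemma}\label{proj}
$\displaystyle(p+1)\Pi=(p+1)-W-\frac{p-1}{2n+3-p}\,S.$
\end{lemma}

\begin{proof}
On the Cartan product, $W=S=0$. On $\Lambda_0^{p+1}$ we have $W=p+1$ and $S=0$. Since $\tr S=p\,d_p$, the eigenvalue of $S$ on $\Lambda_0^{p-1}$ is
\[
\lambda=\frac{p\,d_p}{d_{p-1}}=\frac{(2n+3-p)(n+1-p)}{n+2-p}.
\]
The wedge product maps this summand into $\sigma\wedge\Lambda_0^{p-1}$, where $\Lambda_\sigma$ multiplies squared norms by $n+1-p$. Moreover $\Lambda_\sigma(e_a\wedge f)=\varepsilon_a\iota_{-a}f$. So the eigenvalue of $W$ is $\lambda/(n+1-p)$. Finally,
\[
\frac{\lambda}{n+1-p}+\frac{(p-1)\lambda}{2n+3-p}=p+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{edge}, $H^1(\Lambda^p_0)$ contains an irreducible $\mathfrak k$-module $U$ of highest weight $\mu'=(\mu_2,\dots,\pm\mu_r)$. Consider the operator $C=\sum_{i<k}J_{ik}\otimes J_{ik}$ on $H^{1,1}\otimes U$. On a summand of highest weight $\nu$ it acts by
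\[
\tfrac12\bigl(c(\mu')+b-1-c(\nu)\bigr),\qquad c(\nu)=\sum_{i\geqslant1}\nu_i(\nu_i+b-2i).
\]
If $\mu_2=\frac12$, a spin module is a summand, and its eigenvalue is $(b-1)/2$. Otherwise we lower the absolute value of the $s$-th entry of $\mu'$ by one. This gives a summand with eigenvalue $\mu_2+b-1-s$. Thus $\kappa$ is an eigenvalue of $C$. Choose an eigenvector $\sum v^k\otimes\alpha_k$ with $\sum\|\alpha_k\|^2=1$. Then
\[
\sum_{i,k}(J_{ik}\alpha_k,\alpha_i)=\kappa.
\]

Represent the $\alpha_k$ by harmonic forms, with components $\alpha_{k,f}$. Let $x$ be the closed $(0,2)$-form with values in $E\otimes\Lambda^p_0$ whose components are $\sum_kv^k_a\alpha_{k,f}$. For an invariant operator $T$ we have
\[
h(Tx,x)=\sum(T(e_a\otimes f),e_c\otimes f')\ \tau(\Omega_0\,v^k_a\,jv^i_c\,\alpha_{k,f}\,j\alpha_{i,f'}),
\]
the sum being over all the indices. By \eqref{trace},
\[
h(x,x)=n-1.
\]
By Lemma \ref{unmixed} for $\Lambda_0^{p-1}$ and Lemma \ref{KK},
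\[
h(Sx,x)=\sum_{i,k}(K_k\alpha_k,K_i\alpha_i)=\tfrac{p-1}2+\kappa.
\]
The operator $1-W$ has matrix entries $(\iota_cf,\iota_af')$. Substitute \eqref{cross} and rename $(-c,-a)$ as $(a,c)$. The entries become those of $S$, and $v^i$ and $v^k$ are interchanged. Hence
\[
h((1-W)x,x)=\sum_{i,k}(K_i\alpha_k,K_k\alpha_i)=\tfrac{p-1}2-\kappa.
\]
Now $h(\Pi x,x)=h(\Pi x,\Pi x)\geqslant0$ by Lemma \ref{unmixed}. By Lemma \ref{proj}, this reads
\[
p(n-1)+\Bigl(\frac{p-1}2-\kappa\Bigr)-\frac{p-1}{2n+3-p}\Bigl(\frac{p-1}2+\kappa\Bigr)\geqslant0,
\]
which is $\kappa\leqslant B(n,p)$.
\end{proof}

\section{Examples: the cohomology in degrees three and four}

The following components are taken from the decompositions in \cite{GKLR}.

\begin{example}
The generalized Kummer fourfold has $b_2=7$, and its odd cohomology is $V_{(\frac12,\frac12,\frac12,\frac12)}$. Here $p=2$ and $\kappa=2=B(2,2)$.
\end{example}

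\begin{example}
O'Grady's sixfold has $b_2=8$, and its cohomology contains $V_{(1,1,1,0,0)}$. Here $p=3$, $s=1$ and $\kappa=5=B(3,3)$.
\end{example}

\begin{corollary}\label{low}
Let $X$ be an irreducible symplectic manifold of dimension $2n\geqslant6$.
\begin{enumerate}[(i)]
\item If $b_2\geqslant4n-1$, then $H^3(X,\C)=0$.
\item If $b_2>6n-8+\frac8{n+1}$, then the $\bar{\mathfrak g}$-module $H^4(X,\C)$ is the sum of $\Sym^2H^2$, copies of $H^2$, and trivial modules.
\item If $b_2\geqslant n^2+n+2$, then every component with $\mu_0+\mu_1=n-1$ has $\mu_2=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A component meeting $H^3$ has $\mu_0=n-\frac32$ and $\mu_1=\mu_2=\frac12$. Hence $b_2-3\leqslant2B(n,2)=4n-5+\frac3{n+1}$.

(ii) A component which meets $H^4$, other than $V_{(n,0,\dots,0)}$, has $\mu_0=n-2$ and $\mu_1\leqslant1$. Its part of degree $4$ is irreducible of highest weight $(\mu_1,\dots,\pm\mu_r)$. If $\mu_2=1$, then $\kappa=b-s\geqslant b/2$. So $b\leqslant2B(n,3)=6n-10+\frac8{n+1}$.

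(iii) If $\mu_2\neq0$, then $b_2-3\leqslant2\kappa\leqslant2B(n,n)=(n-1)(n+2)$.
\end{proof}

\begin{remark}
The vanishing of all odd cohomology for $b_2\geqslant4n$ is deduced in \cite{GKLR} from their conjecture. For sixfolds, \cite{FWWZ} proves $H^3=0$ when $b_2\geqslant19$, and (i) gives this when $b_2\geqslant11$. The corollary is of interest only in low dimension, since Fu, Wang and Zheng \cite{FWZ} have shown that $b_2\leqslant23$ for $n\geqslant10$.
\end{remark}

\section{Monodromy of a type II degeneration}

We now use Theorem \ref{index} with a form $\Omega$ which is not $G$-invariant.

\begin{theorem}\label{cube}
If $n\geqslant10$, then $H^*(X)$ has no component $V_\mu$ with $\mu_0=\mu_1=|\mu_2|=\frac{n-1}2$.
\end{theorem}

First we record some norms. Let $\pi$ be the orthogonal projection from $\Lambda^kE$ onto $\Lambda^k_0$. Let $\Pi'$ be the orthogonal projection of $\Lambda^n_0\otimes\Lambda_0^{n-1}$ onto its Cartan product, and put $f_0=e_1\wedge\dots\wedge e_n$. We let $\Sp(2)\subset G$ act on the span $E'$ of $e_{\pm1},e_{\pm2}$.

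\begin{lemma}\label{norms}
\begin{enumerate}[(i)]
\item If a monomial $e_I$ of degree $k\leqslant n$ contains exactly $l$ pairs $\{a,-a\}$, then $\|\pi e_I\|^2=\frac{n-k+1}{n-k+l+1}$.
\item Let $g\in\Lambda_0^{n-1}$. If no negative index occurs in $g$, then $\|\Pi'(f_0\otimes g)\|^2=\|g\|^2$. If every monomial of $g$ has exactly one negative index, then $\|\Pi'(f_0\otimes g)\|^2=\frac35\|g\|^2$.
\item The Cartan product is the kernel of the contraction of one index of $\Lambda_0^n$ with one index of $\Lambda_0^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the $\mathfrak{sl}_2$ generated by $\sigma\wedge$ and $\Lambda_\sigma$. The monomial is the product of a highest weight vector of spin $l/2$ and a lowest weight vector of spin $(l+n-k)/2$. The stated number is the square of the Clebsch--Gordan coefficient for spin $(n-k)/2$.

(ii) Each of the two spaces of vectors $g$ is irreducible under $\mathrm U(n)$, which preserves the line $\C f_0$. So it suffices to treat one vector in each. In the first case we take the highest weight vector. In the second we take $g=e_{-1}\wedge e_3\wedge\dots\wedge e_n$.

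The top eigenspace of the cocharacter $(0,0,1,\dots,1)$ in $\Lambda^n_0\otimes\Lambda^{n-1}_0$ is $\Lambda^2_0E'\otimes E'$. It meets the Cartan product for $G$ in the Cartan product for $\Sp(2)$. We may thus apply Lemma \ref{proj}, with $n=p=2$, to $e_{-1}\otimes(e_1\wedge e_2)$. The result is $\frac13(3-1-\frac15)=\frac35$.

(iii) The kernel consists of traceless tensors of degree $2n-1$. Its Young diagrams have at most two columns, and at most $n$ rows by Weyl's construction \cite[\S17.3]{FH}. The only such diagram is that of the Cartan product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Assume that such a component exists. Let $\alpha\in H^1(\Lambda_0^n)$ be the vector given by Lemma \ref{edge}. It has $|x_2|=\mu_0$. Choose an isotropic weight vector $w\in H^{1,1}$ with $x_2=\pm1$ of the same sign. Since $|x_2|\leqslant\mu_0$ on $V_\mu$, we have $K_w\alpha=0$ in cohomology. The classes $w^k$ are killed by $\Lambda_\sigma$, because $K_w$ is a derivation and $K_ww=0$. Hence $w^k\in H^k(\Lambda_0^k)$.

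We take harmonic representatives $w=\sum w_a\wedge e_a$ and $\alpha$. For $f\in\Lambda_0^n$, let $\alpha_f$ be the component of $\alpha$ along $f$. The forms
\[
\theta_a=w_a\,jw_a,\qquad\zeta_f=\alpha_f\,j\alpha_f
\]
are closed and semipositive, and each has square zero. Write $\theta_I=\prod_{a\in I}\theta_a$.

\smallskip
\noindent\emph{Step 1: intersection numbers.}
On closed elements of $\A^n$, the Hermitian form $(-1)^{n(n-1)/2}\tau(x\,jy)$ is $G$-invariant and depends only on the $\db$-classes. The class $w^n$ takes values in the irreducible representation $\Lambda^n_0$.

The contraction in Lemma \ref{norms} (iii) sends $\alpha\otimes w^{n-1}$ to a multiple of $K_w\alpha\otimes w^{n-2}=0$. So this class takes values in the Cartan product, which is also irreducible. By Schur's lemma, there are constants $c,c'$ such that
\begin{equation}\label{schur}
\begin{aligned}
\tau(\theta_I)&=c\,\|\pi e_I\|^2&&(|I|=n),\\
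\tau(\zeta_f\theta_I)&=c'\,\|\Pi'(f\otimes\pi e_I)\|^2&&(|I|=n-1).
\end{aligned}
\end{equation}
Both $\sum_a\theta_a$ and the sum of the $\zeta_f$ over an orthonormal basis are closed forms on $X$, cohomologous to positive multiples of $\bs$. Summing \eqref{schur}, we find that $c$ and $c'$ are positive. We rescale $w$ and $\alpha$ so that $c=c'=1$.

Put $m=n-2$, and let $\langle\ ,\ \rangle$ be the form of Theorem \ref{index} for $\Omega=\theta_3\cdots\theta_n$. It is invariant under $\Sp(2)$. Set
\[
u=\theta_1+\theta_2,\qquad u'=\theta_{-1}+\theta_{-2},\qquad t=\theta_{-3}+\dots+\theta_{-n},\qquad\zeta=\zeta_{f_0}.
\]
From \eqref{schur} and Lemma \ref{norms} we obtain
\begin{gather*}
\langle u,u\rangle=\langle u',u'\rangle=2,\quad\langle u,u'\rangle=3,\quad\langle u,t\rangle=\langle u',t\rangle=m,\quad\langle t,t\rangle=\tfrac{m(m-1)}3,\\
\langle\zeta,u\rangle=2,\qquad\langle\zeta,u'\rangle=\tfrac65,\qquad\langle\zeta,t\rangle=m\cdot\tfrac35\cdot\tfrac23=\tfrac{2m}5.
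\end{gather*}
The vectors $y_0=u+u'$, $y_1=u-u'$ and $y_2=t-\frac m5y_0$ are pairwise orthogonal, and
\[
\begin{array}{c|ccc}
&y_0&y_1&y_2\\\hline
\langle y_i,y_i\rangle&10&-2&-m(m+5)/15\\
\langle\zeta,y_i\rangle&16/5&4/5&-6m/25
\end{array}
\]
The vectors $y_0$ and $y_2$ are $\Sp(2)$-invariant. By Theorem \ref{index}, the form is negative semidefinite on the orthogonal complement of $y_0$.

\smallskip
\noindent\emph{Step 2: four copies of $\alpha$.}
Let $Y=\Lambda^2_0E'\wedge e_3\wedge\dots\wedge e_n\subset\Lambda^n_0$. This is the five-dimensional representation of $\Sp(2)$. For $f,f'\in Y$, the number $\langle\zeta_f,\zeta_{f'}\rangle$ is the value at $f\wedge f'$ of an invariant Hermitian form on $\Lambda^2Y$. As $\Lambda^2Y$ is irreducible, there is a real constant $\rho$ with
\[
\langle\zeta_f,\zeta_{f'}\rangle=\rho\,\bigl(\|f\|^2\|f'\|^2-|(f,f')|^2\bigr).
\]
We bound $\rho$ from both sides.

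Let $\zeta'$ be the form $\zeta_f$ for $f=e_{-1}\wedge e_{-2}\wedge e_3\wedge\dots\wedge e_n$. An element of $\Sp(2)$ exchanges $\zeta$ with $\zeta'$ and $u$ with $u'$. So $\zeta-\zeta'$ is orthogonal to $y_0$, its square is $-2\rho$, and $\langle\zeta-\zeta',y_1\rangle=\frac85$. The Cauchy--Schwarz inequality on the complement of $y_0$ gives $\frac{64}{25}\leqslant4\rho$, that is,
\begin{equation}\label{lower}
\rho\geqslant\tfrac{16}{25}.
\end{equation}

Let $\zeta_0$ be the mean of the $\zeta_f$ over an orthonormal basis of $Y$. Its square is $\frac45\rho$. It is also the average of $\zeta$ over $\Sp(2)$, so it pairs with $y_0$ and $y_2$ as $\zeta$ does. The component of $\zeta_0$ orthogonal to $y_0$ and $y_2$ has nonpositive square. Therefore
\begin{equation}\label{upper}
\frac45\rho\leqslant\frac{(16/5)^2}{10}-\frac{(6m/25)^2}{m(m+5)/15}=\frac{128}{125}-\frac{108}{125}\cdot\frac m{m+5}.
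\end{equation}
Together, \eqref{lower} and \eqref{upper} give $108m\leqslant64(m+5)$. Hence $m\leqslant7$ and $n\leqslant9$.
\end{proof}

\begin{corollary}\label{mono}
For a projective type II degeneration of irreducible symplectic $2n$-folds with unipotent monodromy and $n\geqslant10$, we have $\nilp(N_{n+1})\leqslant n-2$.
\end{corollary}

\begin{proof}
Otherwise, by \eqref{nilp}, some component $V_\mu$ has a weight $x$ with $|x_0|=\frac{n-1}2$ and $|x_1|+|x_2|\geqslant n-1$. Since $x$ lies in the convex hull of the Weyl group orbit of $\mu$,
\[
\mu_0+\mu_1+|\mu_2|\geqslant\tfrac32(n-1)>n.
\]
Thus $\mu\neq(n,0,\dots,0)$, and so $\mu_0+\mu_1\leqslant n-1$. This forces $\mu_0=\mu_1=|\mu_2|=\frac{n-1}2$, contrary to Theorem \ref{cube}.
\end{proof}

\begin{remark}
Some lower bound on $n$ is necessary in Theorem \ref{cube}, since the two examples of \S4 are weights of this shape with $n=2$ and $n=3$. Our arguments require a class in $H^1$ of a tensor bundle. They do not apply to the components with $\mu_0+\mu_1\leqslant n-2$.
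\end{remark}

\end{document}
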